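\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\OFb}{O_{\breve F}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\tr}{tr}

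\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Alternating forms and regular formal moduli spaces]{Alternating forms and embeddings of\\ regular formal moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rapoport--Smithling--Zhang which, for a ramified unitary group in an even number $n$ of variables, produces a trivial double cover $\CP_n'\to\CP_n$ of formal moduli spaces and two closed embeddings $\CN_{n-1}\to\CN_n$. The calculation of equations on the local model is replaced by the vanishing of three alternating forms. No flatness theorem for local models is used.
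\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{RSZ}, Rapoport, Smithling, and Zhang formulate \emph{arithmetic transfer} (AT) conjectures, which extend the arithmetic fundamental lemma of \cite{Z12} to situations with ramification. The geometric side of such a conjecture is built from an embedding between regular Rapoport--Zink spaces. In most cases one obtains this embedding by taking the product with a fixed $p$-divisible group. For a ramified quadratic extension and an even number of variables, the product has the wrong polarization type, and the existence of the embedding is the principal geometric theorem of \cite{RSZ}. The goal of the present paper is to give a simpler proof of that theorem. We do not revisit the cases of the AT conjectures verified in \cite[Ths.~1.2, 1.6]{RSZ}.

Let us recall the statement; full definitions are in \S\ref{setup}. Let $p$ be an odd prime, let $F/F_0$ be a ramified quadratic extension, and let $n=2m\geq2$. As is done in \cite{RSZ} wherever formal schemes occur, we take $F_0=\BQ_p$. The formal schemes $\CN_n$, $\CP_n$, and $\CN_{n-1}$ parametrize polarized $p$-divisible groups with $O_F$-action, of respective dimensions $n$, $n$, and $n-1$, with polarizations of respective degrees $p^n$, $p^{n-2}$, and $p^{n-2}$. The product with the conjugate canonical lift $\ov\CE$ gives a morphism $\wt\delta_\CN\colon\CN_{n-1}\to\CP_n$. The space $\CP_n'$ parametrizes isogenies $X\to X'$ of degree $p$, with $X$ in $\CN_n$ and $X'$ in $\CP_n$, which lift a fixed isogeny of framing objects. A parity invariant decomposes $\CN_n$ as $\CN_n^+\amalg\CN_n^-$, and hence $\CP_n'$ as $(\CP_n')^+\amalg(\CP_n')^-$.

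\begin{theorem}[Rapoport--Smithling--Zhang {\cite[Th.~1.4]{RSZ}}]\label{main}
Fix either sign.
\begin{enumerate}
\item[(i)] The projection $(\CP_n')^\pm\to\CP_n$ is an isomorphism.
\item[(ii)] Let $\psi^\pm$ be its inverse. Then
\[
   \delta_\CN^\pm\colon \CN_{n-1}\xrightarrow{\wt\delta_\CN}\CP_n\xrightarrow{\psi^\pm}(\CP_n')^\pm\longrightarrow\CN_n^\pm
\]
is a closed embedding.
\end{enumerate}
\end{theorem}

The difficulty is infinitesimal. From the Hodge filtration of $X'$, which is subject to the \emph{refined spin condition} of Smithling \cite{S}, one must produce a Hodge filtration for $X$ satisfying the wedge condition, over a ring with nilpotents. In \cite[Lem.~9.11, Prop.~9.12]{RSZ} a candidate is constructed, the problem is reduced to a chart around the worst point of the local model, and eight families of matrix relations are then verified by comparing ``worst terms'' of Pl\"ucker coordinates. The other known route, also indicated there, is through the flatness of the local model. This was proved by Yu \cite{Yu}, and for all parahoric levels in signature $(n-1,1)$ by Luo \cite{Luo}; both proofs rest on calculations of the same kind. The later papers \cite{Yao,LRZ} quote Theorem \ref{main} from \cite{RSZ}. The uniform moduli descriptions in \cite{LRVW} concern v-sheaves, and so do not detect nilpotents.

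Our proof runs as follows. The refined spin condition imposes on the Pl\"ucker vector all the integral linear relations which hold in characteristic zero. The vanishing of an alternating form on a subspace is such a relation. Now the $\pi$-modular lattice splits over $O_F$ as a sum $\Pi\oplus U$ of two Lagrangians, and the Hodge filtrations allowed on $\CN_n$ are the sums $H\oplus\ell$ of a line $\ell\subset U$ and its annihilator $H\subset\Pi$. Three alternating forms visibly vanish on such sums. They therefore vanish on the Hodge filtration of the dual of $X'$, and it follows that one of the two projections of this filtration to $\Pi$ and $U$ is the desired $H$ or $\ell$. This is Proposition \ref{key}, which takes the place of both the construction and the calculation just described. For (ii) no second study of local models is needed: we write down the inverse of $\delta_\CN^\pm$ on its image, as $X\mapsto X/\ov\CE$.

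Several ingredients come from earlier work, although we prove them here. The parity argument on $\ov k$-points follows \cite[Prop.~6.4, Th.~9.3]{RSZ} and \cite[Lems.~3.2, 3.3]{RSZ1}. Lemma \ref{span} is an intrinsic version of the description in \cite[Lem.~4.2]{S}. Lemma \ref{graded} describes the smooth local model of \cite[\S5.3]{PR} by means of a line, in the spirit of \cite{Kr}. Corollary \ref{cor} is known, cf.\ \cite{Luo,LRZ,RSZ}. In (ii) we use the remark, made in the proof of \cite[Prop.~12.1]{RSZ}, that a $\pi$-modular lattice contains no vector of unit length. We also use the special cycle which Yao \cite[Th.~5.5]{Yao}, relying on Theorem \ref{main}, identified with the image of $\delta_\CN^\pm$.

In \S\ref{setup} we give the definitions and list the general facts on $p$-divisible groups that we quote. The new argument occupies \S\S\ref{spin section}--\ref{LM section}. In \S\ref{parity section} we establish the decomposition of $\CN_n$, and in \S\ref{proof section} we prove the theorem.

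\subsection*{Notation}
We fix a uniformizer $\pi\in F$ with $\ov\pi=-\pi$, and we put $\varpi:=\pi^2$. We write $\breve F$ for the completed maximal unramified extension of $F$, and $\ov k$ for its residue field. For an $O_F$-lattice $\Lambda$ and an $O_F$-algebra $R$, we put $\Lambda_R:=\Lambda\otimes_{O_{F_0}}R$. On this module $t$ denotes the operator $\pi\otimes1$, and $\pi$ denotes the scalar $1\otimes\pi$.

A \emph{summand} is a direct summand, and $\det\CF$ is the top exterior power of $\CF$. A map $f$ between finite free modules over a local ring \emph{has rank $k$} if $\ext^{k+1}f=0$ and $\ext^kf$ is nonzero over the residue field. By row and column operations, this holds if and only if the image of $f$ is a summand of rank $k$.

\section{Setup and definitions}\label{setup}

\subsection{Lattices}
Let $r\geq1$. Give $F^r$ the hermitian form $h$, linear in the first variable, with $h(e_i,e_j)=\delta_{i,r+1-j}$. Define the $F_0$-bilinear forms
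\[
   \la x,y\ra:=\tfrac12\tr_{F/F_0}\bigl(\pi^{-1}h(x,y)\bigr)
   \quad\text{and}\quad
   b(x,y):=\la x,\pi^{-1}y\ra=-\tfrac1{2\varpi}\tr_{F/F_0}h(x,y).
\]
The first is alternating and the second is symmetric. For $0\leq i<r$, let $\Lambda_i$ be the $O_F$-lattice with basis $\pi^{-1}e_1,\dotsc,\pi^{-1}e_i,e_{i+1},\dotsc,e_r$, and extend to all $i$ by $\Lambda_{i-r}=\pi\Lambda_i$. The dual of $\Lambda_i$ is $\Lambda_{-i}$ for $\la\ ,\ \ra$, and $\Lambda_{-i-r}$ for $b$. The symbol $\perp$ and the words \emph{isotropic} and \emph{Lagrangian} refer to $b$ unless another form is named.

Let $V:=F^r\otimes_{F_0}F$. Since $b(tx,y)=-b(x,ty)$, the eigenspaces $V_\pi$ and $V_{-\pi}$ of $t$ are complementary Lagrangians. There is a decomposition $\ext^rV={}^rV_1\oplus{}^rV_{-1}$ into $\mathrm{SO}(V)$-stable subspaces such that, for every Lagrangian $\CF\subset V$,
\begin{equation}\label{components}
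   \det\CF\subset{}^rV_{(-1)^c},\quad\text{where}\quad c=r-\dim(\CF\cap V_\pi),
\end{equation}
cf.\ \cite[\S7.1]{PR}. Put\footnote{The labels $\pm1$ vary in the literature. The summand to be used is always the one containing the determinants of the $t$-stable Lagrangians of signature $(r-1,1)$.}
\[
   \Sigma:=\bigl(V_{-\pi}\wedge\ext^{r-1}V_\pi\bigr)\cap{}^rV_{-1}.
\]

\begin{definition}[\cite{S}, {\cite[\S7]{RSZ}}]\label{spin def}
A summand $\CF\subset\Lambda_{i,R}$ of rank $r$ satisfies the \emph{refined spin condition} if $\det\CF$ lies in the image of $(\Sigma\cap\ext^r\Lambda_{i,O_F})\otimes_{O_F}R$ in $\ext^r\Lambda_{i,R}$.
\end{definition}

This is a closed condition, because $\Sigma\cap\ext^r\Lambda_{i,O_F}$ is a summand of $\ext^r\Lambda_{i,O_F}$.

\subsection{Review of $p$-divisible groups}\label{facts}
For a $p$-divisible group $X$ over a scheme $S$ on which $p$ is locally nilpotent, let $D(X)$ be the value on $S$ of its covariant Dieudonn\'e crystal, with Hodge filtration $\Fil X$ and quotient $\Lie X$. Besides Dieudonn\'e theory over $\ov k$, we use the following.

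\begin{enumerate}
\item[(A)] Quasi-homomorphisms lift uniquely along nilpotent thickenings. The locus where a quasi-homomorphism $f$ is a homomorphism is a closed subscheme. (Apply \cite[Prop.~2.9]{RZ} to the quasi-isogeny $\left[\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right]$.)

\item[(B)] Let $R\to R_0$ be a surjection with kernel of square zero, given the trivial divided powers. Lifts to $R$ of a $p$-divisible group $X_0$ over $R_0$ correspond to summands, in the value of its crystal on $R$, which lift $\Fil X_0$. A homomorphism lifts if and only if it respects these summands \cite[Ch.~V, Th.~1.6]{M}. The crystals of $X$ and $X^\vee$ are in perfect duality, and $\Fil X^\vee$ is the annihilator of $\Fil X$ \cite[\S5.3]{BBM}.

\item[(C)] Let $I$ be a nonempty set of integers stable under $i\mapsto-i$ and $i\mapsto i+r$. Every polarized chain of $O_F\otimes\CO_S$-modules of type $(\Lambda_i)_{i\in I}$ is \'etale-locally isomorphic to $(\Lambda_i\otimes\CO_S)_{i\in I}$, compatibly with the transition maps, the periodicity isomorphisms, and the pairings. The automorphism scheme of the standard chain is smooth \cite[Th.~3.16]{RZ}, \cite[Th.~2.2]{P}.
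\end{enumerate}

We apply (C) to the crystals of a self-dual chain of $O_F$-linear isogenies with period $\iota(\pi)$, evaluated on the base or on a thickening as in (B).\footnote{The freeness conditions in the definition of a chain hold in both cases. Let $R$ be local and $A:=O_F\otimes R$. Each module is $R$-free of rank $2r$ and, by Nakayama's lemma, has $r$ generators over $A$; so it is $A$-free. If $f$ and $g$ are complementary transition maps, then $fg=gf=t$, and their ranks over the residue field of $A$ add up to $r$, as one sees on Dieudonn\'e lattices. Choose bases with $f=\diag(1,f_1)$ and $f_1$ zero over the residue field. Then $g=\diag(t,g_1)$ with $g_1$ invertible, so $f_1=tg_1^{-1}$ and the cokernel of $f$ is free over $A/tA$.}

\subsection{The formal moduli spaces}
We follow \cite[\S\S6, 7, 9]{RSZ}. Over a $\Spf\OFb$-scheme $S$ we consider quadruples $(X,\iota,\lambda,\rho)$. Here $X$ is a $p$-divisible group of dimension $r$ and height $2r$, $\iota$ is an action of $O_F$, and $\lambda$ is a polarization with $\ker\lambda\subset X[\iota(\pi)]$ whose Rosati involution induces conjugation on $O_F$. The \emph{framing} $\rho$ is an $O_F$-linear quasi-isogeny of height zero, defined modulo $\pi$ and compatible with the polarizations, from $X$ to a fixed framing object over $\ov k$. Three conditions occur.
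\begin{itemize}
\item The \emph{wedge condition}: $\ext^2(\iota(\pi)+\pi\mid\Lie X)=0$.
\item The \emph{spin condition}: $\iota(\pi)$ is nonzero on every fiber of $\Lie X$.
\item The \emph{refined spin condition}, for $\deg\lambda=p^{n-2}$: trivialize by (C) the chain generated by $D(X)\to D(X^\vee)$, so that this map becomes $\Lambda_{-m+1}\otimes\CO_S\to\Lambda_{m-1}\otimes\CO_S$; then $\Fil X$ is to satisfy Definition \ref{spin def}.
\end{itemize}
The choice of trivialization does not matter, since the automorphism scheme in (C) is flat and its generic fiber preserves $\Sigma$. The moduli spaces are as follows.\footnote{The Kottwitz condition is automatic. On $\CN_n$, the operator $\iota(\pi)$ acts by $\pi$ on the line $(\iota(\pi)+\pi)\Lie X$ and by $-\pi$ on the quotient. On the other two spaces, note that $\ext^r(T-t)$ acts on $\Sigma$ by $(T-\pi)^{r-1}(T+\pi)$, for $T$ an indeterminate.}
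\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
 & $r$ & $\deg\lambda$ & conditions & framing object\\ \hline
$\CN_n$ & $n$ & $p^n$ & wedge, spin & $\BX_n$\\
$\CP_n$ & $n$ & $p^{n-2}$ & wedge, refined spin & $\BX_{n-1}\times\ov\BE$\\
$\CN_{n-1}$ & $n-1$ & $p^{n-2}$ & refined spin & $\BX_{n-1}$
\end{tabular}
\end{center}
Here $\ov\BE$ is the special fiber of $\ov\CE$, a principally polarized object over $\Spf\OFb$ with $r=1$, on whose Lie algebra $\iota(\pi)$ acts by $-\pi$. (Its polarization is the one written $-\lambda_{\ov\CE}$ in \cite{RSZ}.) Of the framing objects we need only know that they satisfy the conditions of their moduli problems, and that they come with an $O_F$-linear isogeny
\[
   \phi_0\colon\BX_n\longrightarrow\BX_{n-1}\times\ov\BE
\]
of degree $p$ which is compatible with the polarizations. A point of $\CP_n'$ consists of points $X$ of $\CN_n$ and $X'$ of $\CP_n$ for which $\phi_0$ lifts to an isogeny $\phi\colon X\to X'$. For such a point we have $\lambda=\phi^\vee\lambda'\phi$, and
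\begin{equation}\label{theta}
   \theta:=\iota(\pi)\lambda^{-1}\colon X^\vee\longrightarrow X
\end{equation}
is an isomorphism.

All these functors are formal schemes, formally locally of finite type over $\Spf\OFb$, by \cite[Th.~2.16]{RZ} and (A). We may therefore restrict to test schemes $S$ of finite type over $\OFb$, and check fiberwise assertions at $\ov k$-points.

\section{On the refined spin condition}\label{spin section}

In this section $r$ is arbitrary. For nonzero $z\in V_{-\pi}$, define the $t$-stable Lagrangian
\[
   \CF_z:=(V_\pi\cap z^\perp)\oplus Fz\subset V.
\]

\begin{lemma}\label{span}
The space $\Sigma$ is spanned by the lines $\det\CF_z$.
\end{lemma}

\begin{proof}
Let $\omega$ generate $\det V_\pi$, and let $i_z$ denote contraction with $b(z,-)$. Then
\[
   V_{-\pi}\otimes V_{-\pi}\longrightarrow V_{-\pi}\wedge\ext^{r-1}V_\pi,
   \qquad y\otimes z\longmapsto y\wedge i_z\omega,
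\]
is an isomorphism. It sends $z\otimes z$ to a generator of $\det\CF_z$, which lies in ${}^rV_{-1}$ by \eqref{components}. It sends $y\otimes z-z\otimes y$ to $\xi\cdot\omega$, where $\xi\in\mathfrak{so}(V)$ is $x\mapsto b(z,x)y-b(y,x)z$; this lies in ${}^rV_1$, because $\omega$ does. Thus $\Sigma$ corresponds to the symmetric tensors, and these are spanned by the $z\otimes z$.
\end{proof}

\begin{lemma}\label{vanishing}
Suppose that $\CF\subset\Lambda_{i,R}$ satisfies the refined spin condition. If $\eta\in\ext^k\Lambda_{i,O_F}$ maps to zero in $\ext^k(V/\CF_z)$ for all $z$, then it maps to zero in $\ext^k(\Lambda_{i,R}/\CF)$.
\end{lemma}

\begin{proof}
For a summand $A$ of a finite free module $B$, an element $\eta\in\ext^kB$ maps to zero in $\ext^k(B/A)$ if and only if $\eta\wedge\det A=0$. So the hypothesis and Lemma \ref{span} give $\eta\wedge\Sigma=0$, whence $\eta\wedge\det\CF=0$.
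\end{proof}

As a first application, we check that $\wt\delta_\CN$ is well defined.

\begin{corollary}\label{cor}
The refined spin condition implies the wedge condition. If $Y$ is a point of $\CN_{n-1}$, then $Y\times\ov\CE$ is a point of $\CP_n$.
\end{corollary}

\begin{proof}
Since $t+\pi$ has rank one on $V/\CF_z$, the first claim is Lemma \ref{vanishing} for $\eta=(t+\pi)x\wedge(t+\pi)y$, with $x,y$ in the lattice.

For the second, let $f:=e_{m+1}-\frac12e_m\in F^n$, a vector of length $-1$. The vectors $e_i$ for $i\neq m,m+1$, together with $e_{m+1}+\frac12e_m$, identify its orthogonal complement with $F^{n-1}$. The lattices $\Lambda_{\pm(m-1)}$ for $F^n$ are then the sums of those for $F^{n-1}$ with $O_Ff$. So trivializations for $Y$ and $\ov\CE$ give one for $Y\times\ov\CE$, in which $\Fil\ov\CE$ is spanned by $(t+\pi)f$. The map $\omega\mapsto\omega\wedge(t+\pi)f$ is integral, and it carries the line $\det\CF_z$ for $F^{n-1}$ to the line $\det\CF_z$ for $F^n$. By Lemma \ref{span}, the refined spin condition passes from $Y$ to $Y\times\ov\CE$.
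\end{proof}

\section{Hodge filtrations, $\pi$-modular type}\label{LM section}

Now let $r=n$, and let $R$ be a local $O_F$-algebra. We abbreviate
\[
   \Lambda'':=\Lambda_{-m-1}\ \subset\ \Lambda:=\Lambda_{-m}\ \subset\ \Lambda':=\Lambda_{-m+1}.
\]
Both inclusions have colength one. For the form $b$, the lattice $\Lambda$ is self-dual, and $\Lambda'$ and $\Lambda''$ are dual to each other. Let $U\subset\Lambda_{O_F}$ be the span, over the scalars $1\otimes O_F$, of the basis $e_1,\dotsc,e_m,\pi e_{m+1},\dotsc,\pi e_n$ of $\Lambda$. It is isotropic, because $h$ takes values in $\pi F_0$ on these vectors. Put $\Pi:=(t+\pi)\Lambda_{O_F}=(t+\pi)U\subset V_\pi$. Then
\begin{equation}\label{splitting}
   \Lambda_{O_F}=\Pi\oplus U
\end{equation}
is a decomposition into two Lagrangians, which $b$ puts in perfect duality.

\begin{definition}
A submodule of $\Lambda_R$ is \emph{admissible} if it has the form $H\oplus\ell$, where $H\subset\Pi_R$ and $\ell\subset U_R$ are mutually orthogonal summands of ranks $n-1$ and $1$.
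\end{definition}

Each of $H$ and $\ell$ is the annihilator of the other, so either one may be chosen freely and determines the other.

\begin{lemma}\label{graded}
A summand $\CF\subset\Lambda_R$ is admissible if and only if it is Lagrangian and $t$-stable, and $t+\pi$ has rank one on $\Lambda_R/\CF$. In particular, each $\CF_z$ is admissible, for $R=F$.
\end{lemma}

\begin{proof}
An admissible $H\oplus\ell$ is Lagrangian. On $H$ the operator $t$ acts by $\pi$. For a generator $y$ of $\ell$ we have $b((t+\pi)y,y)=0$, so $(t+\pi)y\in H$. Thus $H\oplus\ell$ is $t$-stable, and the image of $t+\pi$ on the quotient is the summand $\Pi_R/H$.

Conversely, the rank condition says that the image of $\Pi_R$ in $\Lambda_R/\CF$ is a summand of rank one. Hence $H:=\Pi_R\cap\CF$ is a summand of rank $n-1$. Write $\Pi_R=H\oplus Rx$ and $U_R\cap H^\perp=Ry$, with $b(x,y)=1$. Since $H\subset\CF\subset H^\perp$, we have $\CF=H\oplus R(ax+cy)$ with $a$ or $c$ a unit. Over the residue field $x\notin\CF$, so $c$ is a unit. Isotropy gives $2ac=0$, and so $a=0$.
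\end{proof}

When $\pi$ is nilpotent in $R$, the rank condition in the lemma is the conjunction of the wedge and spin conditions. We come to the main step.

\begin{proposition}\label{key}
Let $\CF'\subset\Lambda'_R$ be a summand of rank $n$ satisfying the refined spin condition. Suppose that its annihilator $\CG\subset\Lambda''_R$ is carried into $\CF'$ by $\Lambda''_R\to\Lambda'_R$. Then there is a unique admissible $\CF\subset\Lambda_R$ which is carried into $\CF'$ by $\Lambda_R\to\Lambda'_R$.
\end{proposition}

\begin{proof}
The inclusion $T\colon\Lambda''\to\Lambda$ is adjoint to $\Lambda\to\Lambda'$. So the hypothesis says that $T\CG$ is isotropic, and a Lagrangian $\CF$ is carried into $\CF'$ if and only if it contains $T\CG$. Using \eqref{splitting}, write $T=\alpha+\beta$ with
\[
   \alpha\colon\Lambda''_{O_F}\longrightarrow\Pi
   \quad\text{and}\quad
   \beta\colon\Lambda''_{O_F}\longrightarrow U.
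\]
We must show that there is exactly one admissible $H\oplus\ell$ with $\alpha\CG\subset H$ and $\beta\CG\subset\ell$.

Via $b$, the module $\ext^k\Lambda'_{O_F}$ is the module of alternating $k$-forms on $\Lambda''_{O_F}$, while $\Lambda'_R/\CF'$ is dual to $\CG$ and $V/\CF_z$ is dual to $\CF_z$. So Lemma \ref{vanishing} reads: \emph{an alternating form on $\Lambda''_{O_F}$ which vanishes on every $\CF_z$ vanishes on $\CG$.} We apply this, coordinate by coordinate, to the three forms
\[
   \ext^n\alpha,\qquad \ext^2\beta,\qquad
   \gamma(x,y):=b(\alpha x,\beta y)-b(\alpha y,\beta x).
\]
They vanish on $\CF_z$, since by Lemma \ref{graded} the spaces $\alpha\CF_z$ and $\beta\CF_z$ have dimensions $n-1$ and $1$ and are orthogonal. Hence they vanish on $\CG$. For $x,y\in\CG$ we obtain
\[
   2b(\alpha x,\beta y)=b(Tx,Ty)+\gamma(x,y)=0,
\]
so that $\alpha\CG$ and $\beta\CG$ are orthogonal.

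If $\beta|_\CG$ is nonzero over the residue field, then it has rank one, as $\ext^2\beta|_\CG=0$. We are forced to take $\ell=\beta\CG$, and the annihilator $H$ of this line contains $\alpha\CG$.

Otherwise $\alpha|_\CG$ agrees with $T|_\CG$ over the residue field, where $T$ has kernel of dimension at most one. As $\ext^n\alpha|_\CG=0$, it follows that $\alpha|_\CG$ has rank $n-1$. We are forced to take $H=\alpha\CG$, and its annihilator $\ell$ contains $\beta\CG$.
\end{proof}

\begin{remark}
The form $\gamma$ explains the example in \cite[Rem.~9.14]{RSZ}, which shows that the unrefined spin condition of \cite{PR} would not suffice. There $R=O_F/\varpi O_F$ and $\CG=t\Lambda''_R$. For $n\geq4$ the lattice vectors $x=e_1$ and $y=\pi e_n$ lie in both $U$ and $\Lambda''$, and $\gamma(tx,ty)=-2\pi b(tx,y)=-2\pi\neq0$.
\end{remark}

\section{The decomposition of $\CN_n$}\label{parity section}

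Let $\BM$ be the covariant Dieudonn\'e module of $\BX_n$, and let $\BN:=\BM[1/p]$, an $\breve F$-vector space of dimension $n$. From now on $\la\ ,\ \ra$ and $h$ also denote the polarization form on $\BN$ and the hermitian form $h(x,y):=\la\pi x,y\ra+\pi\la x,y\ra$. An $\OFb$-lattice $L\subset\BN$ is \emph{$\pi$-modular} if $L=\pi L^\vee$, where $L^\vee$ is the dual for $h$. Put
\[
   d(L_1,L_2):=\length\bigl((L_1+L_2)/L_2\bigr).
\]
All $\pi$-modular lattices have the same volume, so $d$ is symmetric on them.

Let $\mathsf V$ be the Verschiebung and $\tau:=\pi^{-1}\mathsf V$. This is a semilinear similitude of $\BN$ with unit multiplier, so it permutes the $\pi$-modular lattices and preserves $d$. For a Dieudonn\'e lattice $L$, the rank of $\pi$ on the Lie algebra $L/\mathsf VL$ is $d(L,\tau L)$. Moreover, for any $\pi$-modular $L$, the equation $d(L,\tau L)=1$ implies $\pi L\subset\tau L$ and $\pi\tau L\subset L$, that is, $pL\subset\mathsf VL\subset L$. Therefore
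\begin{equation}\label{points}
   \CN_n(\ov k)=\{\,L\subset\BN \text{ $\pi$-modular}\mid d(L,\tau L)=1\,\}.
\end{equation}

\begin{lemma}\label{parity}
\textup{(i)} For $\pi$-modular lattices, $d(L_1,L_3)\equiv d(L_1,L_2)+d(L_2,L_3)\bmod2$.

\textup{(ii)} The function $L\mapsto(-1)^{d(L,\BM)}$ on $\CN_n(\ov k)$ is locally constant for the Zariski topology.
\end{lemma}

By definition, $\CN_n^\pm$ is the open and closed formal subscheme on which this function equals $\pm1$.

\begin{proof}
(i) For $L$ $\pi$-modular, $\pi^{-1}h$ induces a symplectic form on $L/\pi L$, which is also the reduction of $\la\ ,\ \ra$. Call a basis of $L$ \emph{symplectic} if it reduces to a symplectic basis. We claim that the change of basis $g$ between symplectic bases of $L_1$ and $L_2$ satisfies
\begin{equation}\label{det}
   \det g\in(-1)^{d(L_1,L_2)}+\pi\OFb.
\end{equation}
This implies (i). Since symplectic matrices have determinant one, it is enough to prove the claim for one pair of bases.

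Let $a\geq0$ be minimal with $\pi^aL_2\subset L_1$; by duality $\pi^aL_1\subset L_2$. Choose $x\in L_2$ with $\pi^ax\notin\pi L_1$, and then $y\in L_1$ with $h(\pi^ax,y)=\pi$. The pairs $(\pi^ax,y)$ in $L_1$ and $(x,(-\pi)^ay)$ in $L_2$ are symplectic bases of $\pi$-modular lattices in one and the same plane. These lattices split off orthogonally from $L_1$ and $L_2$, and they contribute $a$ to $d(L_1,L_2)$ and $(-1)^a$ to $\det g$. The claim follows by induction on the dimension.

(ii) Let $\Spec A$ be an affine open in $(\CN_n)_{\mathrm{red}}$, small enough that the symplectic vector bundle $D(X)/\iota(\pi)D(X)$ has a symplectic basis. Let $B$ be the perfection of $A$, and put $B':=\OFb\otimes_{W(\ov k)}W(B)$, so that $B'/\pi B'=B$. Lift the basis to the value of the crystal on $W(B)$, and map it by the framing to $\BN\otimes_{W(\ov k)}W(B)$. Let $\Delta\in B'[1/\pi]$ be its determinant relative to a symplectic basis of $\BM$. At each $\ov k$-point, $\Delta$ specializes as in \eqref{det}. An element of $B$ which vanishes at all $\ov k$-points is zero; so $\pi^k\Delta\in B'$ with $k>0$ implies $\pi^{k-1}\Delta\in B'$. Hence $\Delta\in B'$. Its image in $B$ is a function with values $(-1)^{d(L,\BM)}\in\{\pm1\}$, and is therefore locally constant.
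\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof section}

We identify the rational Dieudonn\'e module of $\BX_{n-1}\times\ov\BE$ with $\BN$ via $\phi_0$.

\subsection{The double cover}

\begin{lemma}\label{bijective}
The map $(\CP_n')^\pm(\ov k)\to\CP_n(\ov k)$ is bijective.
\end{lemma}

\begin{proof}
Let $L'\subset\BN$ be the lattice of a point of $\CP_n(\ov k)$. The form $h$ makes $L'/\pi(L')^\vee$ a nondegenerate quadratic plane over $\ov k$, and the $\pi$-modular lattices in $L'$ correspond to its two isotropic lines. These two lattices are at distance $d=1$, so they have opposite signs by Lemma \ref{parity}(i). It remains to see that each of them, say $L$, lies in the set \eqref{points}. The wedge condition gives $d(L',\tau L')\leq1$, and hence
\[
   d(L,\tau L)\leq\length\bigl((L'+\tau L')/\tau L\bigr)\leq2.
\]
On the other hand $d(L,\BM)=d(\tau L,\tau\BM)$, so $d(L,\tau L)\equiv d(\BM,\tau\BM)=1\bmod2$. Thus $d(L,\tau L)=1$.
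\end{proof}

\begin{lemma}\label{lifting}
Let $R\to R_0$ be a surjection of artinian local $\OFb$-algebras with residue field $\ov k$, with kernel of square zero. Let $\phi\colon X_0\to X_0'$ be a point of $\CP_n'(R_0)$, and let $X'\in\CP_n(R)$ lift $X_0'$. Then this point has a unique lift to $\CP_n'(R)$ lying over $X'$.
\end{lemma}

\begin{proof}
Evaluate on $R$ the crystals of the chain
\[
   X_0\xrightarrow{\ \phi\ }X_0'\xrightarrow{\ \lambda'\ }(X_0')^\vee\xrightarrow{\ \phi^\vee\ }X_0^\vee\xrightarrow{\ \theta\ }X_0,
\]
with $\theta$ as in \eqref{theta}. Since $R$ is strictly henselian, (C) identifies the result, with its pairings, with
\[
   \Lambda_{-m,R}\longrightarrow\Lambda_{-m+1,R}\longrightarrow\Lambda_{m-1,R}\longrightarrow\Lambda_{m,R}\xrightarrow[\sim]{\ t\ }\Lambda_{-m,R}.
\]
Use $t$ to identify the third and fourth terms with $\Lambda''_R$ and $\Lambda_R$; the duality pairings then become $b$. The summand $\CF':=\Fil X'\subset\Lambda'_R$ satisfies the refined spin condition. Its annihilator is $\Fil(X')^\vee\subset\Lambda''_R$, and this is carried into $\CF'$, because $\Lambda''_R\to\Lambda'_R$ is induced by the homomorphism $\iota'(\pi)(\lambda')^{-1}\colon(X')^\vee\to X'$ over $R$. So Proposition \ref{key} applies.

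A lift of our point over $X'$ is a lift $X$ of $X_0$ to which $\iota(\pi)$, $\theta$, and $\phi$ extend, and which satisfies the wedge and spin conditions. (The framing, and all identities between homomorphisms, lift by (A).) By (B) and Lemma \ref{graded}, such lifts correspond to admissible $\CF\subset\Lambda_R$ which are carried into $\CF'$ and reduce to $\Fil X_0$. Proposition \ref{key} provides exactly one admissible $\CF$ carried into $\CF'$. It reduces to $\Fil X_0$ by the uniqueness in the same proposition over $R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $X'$ be a point of $\CP_n$ over a test scheme $S$, and let $S':=S\times_{\CP_n}(\CP_n')^\pm$. A point $\phi\colon X\to X'$ of $S'$ is determined by the finite locally free subgroup $C=\ker\phi^\vee\subset(X')^\vee[p]$ of order $p$. Such subgroups are parametrized by a closed subscheme of a Grassmannian over $S$. For $X=((X')^\vee/C)^\vee$ to give a point of $S'$, the induced quasi-isogenies $\iota(\pi)$ and $\theta$ must be homomorphisms, and the wedge, spin, and sign conditions must hold. Each of these requirements is closed or open. Hence $S'$ is a scheme of finite type over $S$. It is \'etale over $S$ by Lemma \ref{lifting}, and $S'(\ov k)\to S(\ov k)$ is bijective by Lemma \ref{bijective}. Therefore $S'\to S$ is an isomorphism.
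\end{proof}

\subsection{The closed embedding}
Let $e\in\BN$ generate the Dieudonn\'e module of $\ov\BE$ over $\OFb$. Since $\ov\BE$ is principally polarized, $h(e,e)$ is a unit. Hence
\begin{equation}\label{not in L}
   e\notin L\quad\text{for every $\pi$-modular lattice }L.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\CZ\subset\CN_n^\pm$ be the closed locus, given by (A), where the quasi-homomorphism $\phi_0^{-1}\circ(0,\iota(\pi))\colon\ov\BE\to\BX_n$ lifts to a homomorphism $j\colon\ov\CE\to X$. At a $\ov k$-point $L$ of $\CZ$, the map $j$ sends $e$ to $\pi e$, which is a primitive vector of $L$ by \eqref{not in L}. So for each $k$ the map $\ov\CE[p^k]\to X[p^k]$ is a closed embedding on fibers, and hence a closed embedding by Nakayama's lemma. Thus
\[
   Y:=X/j(\ov\CE)
\]
is a $p$-divisible group with $O_F$-action over $\CZ$. The composite $\mathrm{pr}_1\circ\phi_0\circ\rho$ induces a quasi-isogeny $\rho_Y$ from $Y$ to $\BX_{n-1}$ modulo $\pi$. Through $\rho_Y$, the polarization of $\BX_{n-1}$ and the isogeny $\phi_0$ determine quasi-isogenies $\lambda_Y\colon Y\to Y^\vee$ and $\phi\colon X\to Y\times\ov\CE$.

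Let $\CZ'\subset\CZ$ be the locus where $\rho_Y$ has height zero, where $\lambda_Y$, $\iota(\pi)\lambda_Y^{-1}$, and $\phi$ are homomorphisms, and where then $Y$ satisfies the refined spin condition. All these conditions are closed. Over $\CZ'$, the group $Y$ defines a morphism $\nu\colon\CZ'\to\CN_{n-1}$, and $\phi$ is a point of $(\CP_n')^\pm$ above $\wt\delta_\CN(Y)$. By part (i), $\delta_\CN^\pm\circ\nu$ is the inclusion of $\CZ'$ into $\CN_n^\pm$.

Conversely, let $Y_1$ be a point of $\CN_{n-1}$, and let $X:=\delta_\CN^\pm(Y_1)$, with its isogeny $\phi_1\colon X\to Y_1\times\ov\CE$. Then $\phi_1^{-1}\iota'(\pi)=\theta\phi_1^\vee\lambda'$ is a homomorphism. Restricting it to $\ov\CE$, we see that $X$ lies in $\CZ$. The composite $\mathrm{pr}_1\circ\phi_1$ kills $j(\ov\CE)$, so it induces an $O_F$-linear isogeny $Y\to Y_1$ compatible with the framings. At a $\ov k$-point, the lattice $L$ of $X$ has colength one in $L_1\oplus\OFb e$, where $L_1$ is the lattice of $Y_1$. By \eqref{not in L} we have $L+\OFb e=L_1\oplus\OFb e$, so $L$ surjects onto $L_1$. Hence $Y\to Y_1$ is an isomorphism. This shows that $\delta_\CN^\pm$ factors through $\CZ'$, and that $\nu\circ\delta_\CN^\pm$ is the identity. Thus $\delta_\CN^\pm$ is an isomorphism onto the closed formal subscheme $\CZ'$.
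\end{proof}

\end{document}
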